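\documentclass[11pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\HL}{\mathbf{M}}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Sharp Unboundedness Theorems for Symbols Adapted to Subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every proper subspace $\Gamma\subset\R^n$ with $\dim\Gamma\geq\frac{n+1}{2}$, we construct a Mikhlin-H\"ormander symbol adapted to $\Gamma$ whose $n$-linear multiplier satisfies no $L^p$ estimates. Thus the dimension restriction in the theorem of Muscalu, Tao, and Thiele is necessary. More generally, for every proper subspace, degenerate or not, we determine exactly the exponents for which all adapted multipliers are bounded, and we find one symbol that is unbounded at all other exponents, the boundary included. The dimension restriction is also shown to be necessary for functions on $\R^d$. Finally, for $n\geq3$ the $n$-sublinear Bi-Carleson operator with distinct non-zero real slopes satisfies no $L^p$ estimates. These results answer three questions of Kesler.
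\end{abstract}

\section{Introduction}

C. Muscalu, T. Tao, and C. Thiele \cite{MTT} placed the Coifman-Meyer operators and the bilinear Hilbert transform in one family, the multipliers
\[
T_m(f_1,\dots,f_n)(x)=\int_{\R^n}m(\xi)\prod_{j=1}^n\hat f_j(\xi_j)e^{2\pi ix\xi_j}\,d\xi
\]
whose symbols are singular along a subspace. Throughout, $n\geq2$, $[n]=\{1,\dots,n\}$, and every $\xi\in\R^n$ carries the extra coordinate $\xi_{n+1}=-(\xi_1+\dots+\xi_n)$.

\begin{definition}
Let $\Gamma\subset\R^n$ be a proper subspace. The class $\M_\Gamma$ consists of the smooth $m:\R^n\setminus\Gamma\to\mathbb C$ with $|\partial^\beta m(\xi)|\leq C_\beta\dist(\xi,\Gamma)^{-|\beta|}$ for all $\beta$. A family in $\M_\Gamma$ is bounded if its members share the constants $C_\beta$. We call $\Gamma$ non-degenerate if any $\dim\Gamma$ of the functionals $\xi_1,\dots,\xi_{n+1}$ are coordinates on it.
\end{definition}

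\begin{definition}
For $\vec p\in[1,\infty]^n$ let $\frac1p=\sum_j\frac1{p_j}$, and let $\|T\|_{\vec p}$ be the best constant in $\|T(\vec f)\|_p\leq C\prod_j\|f_j\|_{p_j}$ for Schwartz functions $f_j$. We say that $T$ satisfies no $L^p$ estimates if $\|T\|_{\vec p}=\infty$ for every $\vec p$.
\end{definition}

\begin{known}[\cite{MTT}]\label{A}
If $\Gamma$ is non-degenerate, $\dim\Gamma<\frac{n+1}2$, and $m\in\M_\Gamma$, then $\|T_m\|_{\vec p}<\infty$ in a range that includes $1<p_j\leq\infty$, $1\leq p<\infty$.
\end{known}

Muscalu \cite{Mus} found unbounded multipliers adapted to non-degenerate subspaces of codimension up to about $\sqrt n$. R. Kesler came much closer to the threshold of Theorem \ref{A}.

\begin{known}[\cite{Kes}]\label{B}
If $n\geq5$ and $\frac{n+3}2\leq\mathfrak d<n$, then uncountably many non-degenerate $\Gamma\subset\R^n$ of dimension $\mathfrak d$ admit an $m\in\M_\Gamma$ for which $T_m$ satisfies no $L^p$ estimates.
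\end{known}

The subspaces in Theorem \ref{B} obey special algebraic and rationality conditions. Kesler asked whether there are examples in the remaining dimension $\lceil\frac{n+1}2\rceil$, and whether a generic subspace of that dimension is one \cite[Questions 2 and 3]{Kes}. We show that every subspace is.

\begin{theorem}\label{T1}
Let $\Gamma\subset\R^n$ be any subspace with $\frac{n+1}2\leq\dim\Gamma<n$. There is a real-valued $m\in\M_\Gamma$, supported in the unit ball, such that $T_m$ satisfies no $L^p$ estimates.
\end{theorem}

The first case, $n=3$, includes the plane $\xi_1+2\xi_2+3\xi_3=0$. Bounds for the trilinear Hilbert transform, whose symbol is $\operatorname{sgn}(\xi_1+2\xi_2+3\xi_3)$, appear in the recent preprints \cite{OAI,Hu}. By Theorem \ref{T1} they cannot extend to the Mikhlin-H\"ormander class of that plane, unlike the bounds for the bilinear Hilbert transform.

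Our main result treats all subspaces and all exponents.

\begin{definition}
For $S\subset[n+1]$ let $E_S=\{\xi\in\R^n:\xi_j=0\text{ for all }j\in[n+1]\setminus S\}$ and $\Gamma_S=\Gamma\cap E_S$. Given $\vec p$, put
\[
w_j=\min\Big\{\frac12,1-\frac1{p_j}\Big\}\quad(j\leq n),\qquad w_{n+1}=\min\Big\{\frac12,\frac1p\Big\}.
\]
Let $\mathcal P(\Gamma)$ be the set of $\vec p\in[1,\infty]^n$ such that
\begin{equation}\label{cond}
\dim\Gamma_S<\sum_{j\in S}w_j\qquad\text{for every non-empty }S\subset[n+1].
\end{equation}
\end{definition}

\begin{theorem}\label{T2}
Let $\Gamma\subset\R^n$ be any proper subspace.
\begin{enumerate}
\item[(a)] If $\vec p\in\mathcal P(\Gamma)$, then $\|T_m\|_{\vec p}<\infty$ for all $m\in\M_\Gamma$.
\item[(b)] There is a real-valued $m\in\M_\Gamma$, supported in the unit ball, with $\|T_m\|_{\vec p}=\infty$ for all $\vec p\notin\mathcal P(\Gamma)$.
\end{enumerate}
\end{theorem}

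When $1<p_j\leq\infty$ and $1\leq p<\infty$, all the $w_j$ are positive and at most one is less than $\frac12$. This gives a dichotomy.

\begin{corollary}
If $2\dim\Gamma_S<|S|$ for all non-empty $S$, then every $T_m$ with $m\in\M_\Gamma$ is bounded for $1<p_j\leq\infty$, $1\leq p<\infty$. Otherwise some such $T_m$ satisfies no $L^p$ estimates.
\end{corollary}

The new half of Theorem \ref{T2} is (b). For non-degenerate $\Gamma$, part (a) is the full range of \cite[Theorem 1.1]{MTT}. For degenerate $\Gamma$ it is a reformulation of a recent theorem of H. Vandanjon \cite[Theorem 1.4]{Van}. Her range is described by convex combinations of coordinate systems on $\Gamma$, and Edmonds' polymatroid theorem \cite{Edm} converts that description into \eqref{cond}. We prove (a) directly from \eqref{cond} to keep the classification self-contained. Part (b) says that no exponent can be added to either range, for any subspace.

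Besides \cite{Mus,Kes}, some counterexamples for lines were known. Kesler \cite{Kes2} treated the degenerate line $\xi_1+\xi_2=0$ in $\R^2$, and \cite[\S7]{Van} extends his example to more functions. For a non-degenerate line in $\R^2$, the obstruction for $p<\frac23$ goes back to Lacey's example for model sums \cite{Lac}; see also \cite{DL}. For such lines Di Plinio \cite{DP} proves weak type bounds at $p=\frac23$, so (b) cannot in general be strengthened to weak type.

The definitions of $T_m$ and $\M_\Gamma$ also make sense for functions on $\R^d$, with $\xi\in(\R^d)^n$. Bounds for $\dim\Gamma<\frac{(n+1)d}2$, under non-degeneracy hypotheses, are due to Demeter, Pramanik, and Thiele \cite{DPT} and Zhang \cite{Zha}. This restriction is necessary too.

\begin{theorem}\label{T3}
For functions on $\R^d$, the conclusion of Theorem \ref{T1} holds for every subspace $\Gamma\subset(\R^d)^n$ with $\frac{(n+1)d}2\leq\dim\Gamma<nd$.
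\end{theorem}

Our last result concerns the $n$-sublinear version of the Bi-Carleson operator of \cite{BiC},
\[
nC^{\vec\alpha}(\vec f)(x)=\sup_{M\in\R}\bigg|\int_{\vec\alpha\cdot\xi>0,\ \xi_n<M}\prod_{j=1}^n\hat f_j(\xi_j)e^{2\pi ix\xi_j}\,d\xi\bigg|.
\]
It was proved in \cite[Theorem 1]{Kes} when the differences $\alpha_i^{-1}-\alpha_j^{-1}$ are rational. Together with Theorem \ref{T1} it answers \cite[Question 1]{Kes}.

\begin{theorem}\label{T4}
If $n\geq3$ and $\vec\alpha\in\R^n$ has distinct non-zero entries, then $nC^{\vec\alpha}$ satisfies no $L^p$ estimates.
\end{theorem}

\subsection{Open Questions}
Our symbols oscillate along $\Gamma$. They give no information about symbols invariant under translation by $\Gamma$, such as those of the $n$-linear Hilbert transforms. For the full class two problems remain.

\begin{question}
At which boundary points of $\mathcal P(\Gamma)$ do all $T_m$, $m\in\M_\Gamma$, satisfy weak type estimates?
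\end{question}
\begin{question}
What is the analogue of Theorem \ref{T2} for functions on $\R^d$?
\end{question}

\subsection{Method of Proof and Organization}
Quadratic chirps were used for counterexamples by Fefferman \cite{Fef}, and in the multilinear setting in \cite{CK,Mus,Kes}. In \cite{Mus,Kes} the symbol comes from a product of singular kernels, and the chirps must solve a system of orthogonality relations. That system is the source of the restrictions on $\Gamma$. We choose the chirps first and let the symbol cancel their phase, on as large a region as the Mikhlin-H\"ormander condition allows. For the plane above, with $a=\xi_1+\xi_3$, $b=\xi_2+\xi_3$ and suitable bumps $\phi,\psi\geq0$, this gives
\[
e^{-2\pi iab}\sum_{s=1}^L\phi(2^{-s}b)\,\psi\big(2^s(a+2b)\big),
\]
which sends $(e^{\pi ix^2},e^{\pi ix^2},e^{-\pi ix^2})$ to a function of constant modulus $\simeq L$.

A second construction handles the remaining exponents. It uses random signs on frequency cubes, as in \cite{Lac}, together with Rudin-Shapiro polynomials, and it superposes many scales in order to reach the boundary of $\mathcal P(\Gamma)$.

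Theorem \ref{T4} is proved in \S2, Theorem \ref{T1} in \S3, Theorem \ref{T2}(b) in \S4, Theorem \ref{T2}(a) in \S5, and Theorem \ref{T3} in \S6.

\subsection{Notation}
We write $e(t)=e^{2\pi it}$, and $\HL$ is the uncentered Hardy-Littlewood maximal operator. We fix a smooth $\Phi$ with $1_{[-2,2]}\leq\Phi\leq1_{[-3,3]}$. Implicit constants may depend on $\Gamma$, the exponents, and fixed bump functions. Note that if $W\subset\Gamma$, a bounded family in $\M_W$ is also bounded in $\M_\Gamma$.

\section{Bi-Carleson Operators with Arbitrary Real Slopes}

\begin{proof}[Proof of Theorem \ref{T4}]
The vectors $(\alpha_1,\alpha_1^2)$ and $(\alpha_2,\alpha_2^2)$ span $\R^2$, so there is $c\in\R^n$ with $c_n=1$ and $\sum c_j\alpha_j=\sum c_j\alpha_j^2=0$. Let $f_j(y)=\Phi(\epsilon y)e^{\pi ic_jy^2}$. For $R>1$ define the Schwartz function
\[
\theta(\xi)=\int_{\xi/R}^{\xi}e^{-\pi s^2}ds,\qquad\text{so that}\qquad\|\theta'\|_1\leq2,\quad\hat\theta(u)=\frac{e^{-\pi u^2}-e^{-\pi R^2u^2}}{2\pi iu}.
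\]
Since $\theta(\xi_n-x)=-\int\theta'(M-x)1_{\xi_n<M}\,dM$, we have $2\cdot nC^{\vec\alpha}(\vec f)(x)\geq|\int_0^\infty\hat G_x|$, where
\[
G_x(t)=\int\theta(\xi_n-x)\prod_{j=1}^n\hat f_j(\xi_j)e\big((x+\alpha_jt)\xi_j\big)\,d\xi .
\]
By Fourier inversion and the choice of $c$,
\[
e^{-\pi ix^2\sum c_j}G_x(t)=\prod_{j<n}\Phi\big(\epsilon(x+\alpha_jt)\big)\int\hat\theta(u)e^{\pi iu^2}\Phi\big(\epsilon(x+\alpha_nt+u)\big)e(\alpha_ntu)\,du.
\]
For fixed $R$ and $\epsilon\leq1$, integration by parts in $u$ shows that these functions of $t$ form a bounded set in Schwartz space. As $\epsilon\to0$ they converge locally uniformly, hence in Schwartz space, to $\int\hat\theta(u)e^{\pi iu^2}e(\alpha_ntu)\,du$, uniformly for $|x|\leq1/\epsilon$. For such $x$, therefore,
\[
\Big|\int_0^\infty\hat G_x\Big|\longrightarrow\Big|\int_{\alpha_nu>0}\hat\theta(u)e^{\pi iu^2}du\Big|=\frac{\log R}{2\pi}+O(1).
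\]
Since $\prod\|f_j\|_{p_j}\lesssim\epsilon^{-1/p}$, we get $\|nC^{\vec\alpha}\|_{\vec p}\gtrsim\log R$ for all large $R$.
\end{proof}

\section{Symbols Adapted to Subspaces with $\dim\Gamma\geq\frac{n+1}{2}$}

The main result of this section is the following.

\begin{prop}\label{chirp}
Suppose $2\dim\Gamma_S\geq|S|$ for some non-empty $S\subset[n+1]$. Then there is a bounded sequence $m_L\in\M_\Gamma$ with $\|T_{m_L}\|_{\vec p}\to\infty$ for every $\vec p$.
\end{prop}

Theorem \ref{T1} follows from the case $S=[n+1]$ and the next lemma.

\begin{lemma}\label{glue}
Let $\mathcal B\subset\M_\Gamma$ be countable and bounded. There is a real-valued $m\in\M_\Gamma$, supported in the unit ball, with $\sup_{b\in\mathcal B}\|T_b\|_{\vec p}\lesssim\|T_m\|_{\vec p}$ for every $\vec p$.
\end{lemma}

\begin{proof}
The norm $\|T_m\|_{\vec p}$ is invariant under dilation of $m$. By Fatou's lemma it is also lower semicontinuous under bounded a.e.\ convergence of symbols. Multiply the real and imaginary parts of each $b\in\mathcal B$ by
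\[
\Phi(|\xi|/k)\big(1-\Phi(k\dist(\xi,\Gamma))\big),\qquad k=1,2,\dots
\]
This gives a countable bounded family of real functions in $C_c^\infty(\R^n\setminus\Gamma)$, and it suffices to treat that family. List it as $b_1,b_2,\dots$, with each member occurring infinitely often. Take $\rho_\nu\geq\nu$ such that $\rho_\nu^{-1}<\dist(\xi,\Gamma)<\rho_\nu$ on the support of $b_\nu$. Let $\lambda_\nu$ increase so fast that $b_\nu(\lambda_\nu\,\cdot)$ is supported in the unit ball and $\rho_{\nu+1}/\lambda_{\nu+1}<1/(\rho_\nu\lambda_\nu)$.

The terms of $m(\xi)=\sum_\nu b_\nu(\lambda_\nu\xi)$ have disjoint supports, so $m\in\M_\Gamma$. Moreover $m(\xi/\lambda_\nu)=b_\nu(\xi)$ when $\nu^{-1}<\dist(\xi,\Gamma)<\nu$. Each member of the list is thus a bounded a.e.\ limit of dilates of $m$.
\end{proof}

The second lemma lets us test a multiplier on functions that do not decay.

\begin{lemma}\label{test}
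Let $m(\xi)=\int e(y\cdot\xi)\,d\mu(y)$ for a finite measure $\mu$. Let $F_j$ be smooth with $|F_j|\leq1$, and put $U(x)=\int\prod_jF_j(x+y_j)\,d\mu(y)$. If $|U|$ has period $1$, then $\|T_m\|_{\vec p}\gtrsim\|U\|_{L^p[0,1]}$.
\end{lemma}

\begin{proof}
Take $f_j(x)=\Phi(\epsilon x)F_j(x)$. Then $\prod\|f_j\|_{p_j}\lesssim\epsilon^{-1/p}$, and $|T_m(\vec f)(x)-U(x)|\leq|\mu|(\{|y|>1/\epsilon\})$ for $|x|\leq1/\epsilon$. Let $\epsilon\to0$.
\end{proof}

To prove Proposition \ref{chirp}, take $S$ minimal and set $W=\Gamma_S$, $k=\dim W$. Then $k\geq1$, which forces $|S|\geq2$. For $j\in S$, minimality gives
\[
2k-2\leq2\dim\Gamma_{S\setminus\{j\}}\leq|S|-2\leq2k-2.
\]
So $|S|=2k$, and $\xi_j$ does not vanish identically on $W$. Fix $c\in W$ with $c_j\neq0$ for all $j\in S$. We construct $m_L$ in $\M_W$.

\subsection{PART 1: The Case $k\geq2$}
We have $\R c\subset W\subset E_S$ and $\dim E_S=2k-1$. Decompose $\xi\in\R^n$ orthogonally as
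\[
\xi=tc+u+v+z,\qquad u\in W\ominus\R c,\quad v\in E_S\ominus W,\quad z\in E_S^\perp.
\]
Both $u$ and $v$ range over spaces of dimension $k-1\geq1$, and $\dist(\xi,W)=|v+z|$.

Consider the quadratic form $Q(y)=\sum_{j\leq n}c_jy_j^2$ on $Y=c^\perp\subset\R^n$. A vector $y$ lies in its radical exactly when $y\cdot c=0$ and $(c_jy_j)_{j\leq n}\in\R c$. This means that the $y_j$ with $j\in S\cap[n]$ have a common value $\tau$, and $\tau c_{n+1}=0$. Hence the radical is $E_S^\perp$, and $Q$ is non-degenerate on $E_S\ominus\R c$. By the formula for the Fourier transform of an imaginary Gaussian, there are $\kappa\neq0$ and a real quadratic form $q$ such that
\begin{equation}\label{gauss}
\int_Y\hat m(y)e^{\pi iQ(y)}dy=\kappa\iint m(u+v)e^{-\pi iq(u,v)}\,du\,dv
\end{equation}
for all $m\in C_c^\infty(Y)$, the Fourier transform being taken on $Y$.

Fix a non-zero $\psi\in C_c^\infty((1,2))$ with $\psi\geq0$, and define
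\[
m_L(\xi)=e^{\pi iq(u,v)}\sum_{s=1}^L\Phi(2^{-s}|u|)\,\psi(2^s|v+z|).
\]
The terms have disjoint supports. On the $s$-th support, $\dist(\xi,W)\simeq2^{-s}$ and $|u|+|v|\lesssim2^s$, so each derivative of any factor costs $O(2^s)$. Thus $(m_L)$ is bounded in $\M_W$.

Since $m_L$ does not depend on $t$, Lemma \ref{test} applies with $d\mu=\hat m_L(y)\,dy$ on $Y$. Take $F_j(x)=e^{\pi ic_jx^2}$. For $y\in Y$ we have $\sum_{j\leq n}c_j(x+y_j)^2=-c_{n+1}x^2+Q(y)$. By \eqref{gauss}, for every $x$,
\[
|U(x)|=|\kappa|\sum_{s=1}^L\iint\Phi(2^{-s}|u|)\psi(2^s|v|)\,du\,dv\simeq\sum_{s=1}^L2^{s(k-1)}2^{-s(k-1)}=L.
\]
Hence $\|T_{m_L}\|_{\vec p}\gtrsim L$.

\subsection{PART 2: The Case $k=1$}
Now $W$ is a degenerate line of the kind considered in \cite{Kes2,Van}. We give an argument valid for all exponents. After relabeling, $S=\{1,2\}$ or $S=\{1,n+1\}$. For $1\leq s\leq L$ set $\lambda_s=10^s$, $M=\lambda_L^2$, and $\tau_s=\lambda_s/M\leq\lambda_s^{-1}$. Take $\psi\in C_c^\infty((\frac14,2))$ equal to $1$ on $[\frac12,\frac32]$, and let $\Delta_s$ be the Fourier multiplier with symbol $\psi(\cdot/\lambda_s)$. Put
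\[
h_s(\xi)=e(-M\tau_s^2/2)\prod_{j=3}^n\Phi(\xi_j/\lambda_s),\qquad F_1(x)=e^{\pi iMx^2},\qquad F_3=\dots=F_n=1.
\]
Observe that $e(-M\tau_s^2/2)F_1(x\pm\tau_s)=e(\pm\lambda_sx)F_1(x)$. In both symbols below, the $s$-th term is supported where $\dist(\xi,W)\simeq\lambda_s$. As $\tau_s\leq\lambda_s^{-1}$, both sequences are bounded in $\M_W$.

If $S=\{1,2\}$, let
\[
m_L(\xi)=\sum_{s=1}^Le(\tau_s\xi_1)\,\psi\big((\xi_1+\xi_2)/\lambda_s\big)h_s(\xi),\qquad F_2=\overline{F_1}.
\]
Then $U(x)=\sum_se(\lambda_sx)$. The $L^2$ and $L^4$ norms of this lacunary sum on $[0,1]$ are both $\simeq L^{1/2}$, so $\|U\|_{L^p[0,1]}\gtrsim L^{1/2}$ for all $p>0$.

If $S=\{1,n+1\}$, we use the Riesz products $P_s(x)=\prod_{r=1}^s(1+iL^{-1/2}\cos2\pi\lambda_rx)$, with $P_0=1$. They have mean $1$, modulus at most $2$, and spectrum in $[-\lambda_{s+1}/9,\lambda_{s+1}/9]$. Consequently $\Delta_sP_L=\frac i2L^{-1/2}e(\lambda_sx)P_{s-1}$. Let
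\[
m_L(\xi)=\sum_{s=1}^Le(-\tau_s\xi_1)\,\psi(\xi_2/\lambda_s)h_s(\xi),\qquad F_2=P_L/2.
\]
Then $U=\frac i4L^{-1/2}F_1\sum_sP_{s-1}$. The last sum has mean $L$ and modulus at most $2L$, so again $\|U\|_{L^p[0,1]}\gtrsim L^{1/2}$. Lemma \ref{test} completes the proof of Proposition \ref{chirp}. \qed

\section{Unboundedness Outside $\mathcal P(\Gamma)$}

\begin{prop}\label{bump}
Let $S\subset[n+1]$ and $\emptyset\neq D\subset S\cap[n]$. Suppose some $c\in\Gamma_S$ has $c_j\neq0$ for all $j\in S\setminus D$. Then there is a countable bounded family $\mathcal B_{S,D}\subset\M_\Gamma$ such that $\sup_{m\in\mathcal B_{S,D}}\|T_m\|_{\vec p}=\infty$ whenever $p_j<2$ for all $j\in D$ and
\begin{equation}\label{bad}
\dim\Gamma_S\geq\frac{|S\setminus D|}2+\delta,\qquad\text{where }\delta=\sum_{j\in D}\Big(1-\frac1{p_j}\Big).
\end{equation}
\end{prop}

\begin{proof}[Proof of Theorem \ref{T2}(b), assuming Proposition \ref{bump}]
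Let $\mathcal B$ consist of the finitely many families $\mathcal B_{S,D}$, the sequence of Proposition \ref{chirp} if that proposition applies, and the symbol $\xi_1/|\xi|$. By Lemma \ref{glue} it suffices to show $\sup_{b\in\mathcal B}\|T_b\|_{\vec p}=\infty$ for each $\vec p\notin\mathcal P(\Gamma)$.

If $p=\infty$, take $b=\xi_1/|\xi|$ and $f_j=\Phi(\epsilon\,\cdot)$ for $j\geq2$. As $\epsilon\to0$, $T_b(\vec f)$ tends pointwise to a non-zero multiple of the Hilbert transform of $f_1$. The Hilbert transform is unbounded in the $L^\infty$ norm.

If $p<\infty$, let $S$ be a minimal set violating \eqref{cond}, and let $D=\{j\in S:w_j<\frac12\}$. If $D=\emptyset$, Proposition \ref{chirp} applies. If $n+1\in D$, then $p_j\geq p>2$ for all $j\leq n$, so $D=\{n+1\}$. In this case $2\dim\Gamma_S\geq|S|-1+\frac2p$. The left side is an integer, so Proposition \ref{chirp} applies again.

In the remaining case $\emptyset\neq D\subset[n]$, $p_j<2$ on $D$, and \eqref{bad} holds. For $j\in S\setminus D$, minimality gives $\Gamma_{S\setminus\{j\}}\neq\Gamma_S$. So a generic $c\in\Gamma_S$ satisfies the hypothesis of Proposition \ref{bump}.
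\end{proof}

We now prove Proposition \ref{bump}. Write $W=\Gamma_S$, $k=\dim W$, and $G=(S\setminus D)\cap[n]$.

\subsection{The Symbols}
Fix $a\in\Z^n$ with $a_1,\dots,a_n\neq0$ and $\dist(a,W)\geq10n$. For $K\geq1$ let
\[
\Lambda(K)=a+\{l\in\Z^n\cap E_S:\dist(l,W)\leq n,\ |l|\leq K\}.
\]
Every point of $E_S$ is within distance $n$ of $\Z^n\cap E_S$, so $\#\Lambda(K)\gtrsim K^k$. For $l\in\Lambda(K)$ and $j\leq n+1$ we have $|l_j|\leq C_1K$ with a constant $C_1\geq1$, and $l_j=a_j$ if $j\notin S$. Rescale $c$ so that $|c_j|\geq10C_1$ for $j\in G$.

The Rudin-Shapiro sequence \cite{Rud}, extended evenly, gives signs $\rho_\nu$ with
\[
\sup_x\Big|\sum_{|\nu|\leq K}\rho_\nu e(\nu x)\Big|\lesssim K^{1/2}\qquad(K\geq1).
\]
Take $\eta\in C_c^\infty((-\frac14,\frac14))$ equal to $1$ on $[-\frac18,\frac18]$. For $1\leq s\leq L$ put $M=2^L$, $R_s=2^s$, and $K_s=M/R_s$. The family $\mathcal B_{S,D}$ consists of the symbols
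\[
m(\xi)=\sum_{s=1}^L\sum_{l\in\Lambda(K_s)}\varepsilon_{s,l_{n+1}}\prod_{j\in G}\rho_{l_j}\prod_{j=1}^n\eta\Big(\frac{\xi_j-sMc_j}{R_s}-l_j\Big),
\]
for all $L$ and all signs $\varepsilon_{s,\nu}$. For fixed $s$ the terms have disjoint supports, on which $\dist(\xi,W)\simeq R_s$. So the family is bounded in $\M_W$.

\subsection{The Test Functions}
Fix a non-zero Schwartz function $\phi$ with spectrum in $[-\frac18,\frac18]$ and $\phi(0)=0$. Define
\begin{align*}
\hat f_j(\xi)&=\eta\big(\xi/(C_2LM)\big)&&(j\in D),\\
f_j(x)&=\sum_{s=1}^LR_s^{1/p_j}\phi(R_sx)\,e(sMc_jx)\,K_s^{-1/2}\sum_{|\nu|\leq C_1K_s}\rho_\nu e(R_s\nu x)&&(j\in G),\\
f_j(x)&=\sum_{s=1}^LR_s^{1/p_j}\phi(R_sx)\,e(R_sa_jx)&&(j\in[n]\setminus S).
\end{align*}
Here $C_2$ is a constant so large that $\hat f_j(\xi_j)=1$ on the support of $m$ for $j\in D$. For these $j$ we have $\|f_j\|_{p_j}\simeq(LM)^{1-1/p_j}$.

For $j\notin D$ we have $|f_j|\lesssim\sum_sR_s^{1/p_j}|\phi(R_sx)|$. Also $\sum_s|\phi(R_sx)|\lesssim1$, because $\phi(0)=0$. Thus $|f_j|\lesssim1$ if $p_j=\infty$, and otherwise H\"older's inequality gives $|f_j|^{p_j}\lesssim\sum_sR_s|\phi(R_sx)|$. In both cases $\|f_j\|_{p_j}\lesssim L^{1/p_j}$, so
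\begin{equation}\label{norms}
\prod_{j=1}^n\|f_j\|_{p_j}\lesssim(LM)^\delta\prod_{j\in[n]\setminus D}L^{1/p_j}.
\end{equation}

\subsection{The Lower Bound}
For $j\notin D$, the $j$-th cutoff in the term $(s,l)$ of $m$ equals $1$ on the spectrum of the summand of $f_j$ with scale $s$ and frequency $sMc_j+R_sl_j$. It vanishes on the spectra of all other summands. Indeed, different scales are separated by the shifts $sMc_j$ when $j\in G$, and the intervals $R_s[a_j-\frac14,a_j+\frac14]$ are disjoint when $j\notin S$. With $\Theta=\check\eta^{\,|D|}\phi^{\,n-|D|}$, we obtain the identity
\[
T_m(\vec f)(x)=\sum_{s=1}^LR_s^{\frac1p+\delta}K_s^{-\frac{|G|}2}\Theta(R_sx)\,e(-sMc_{n+1}x)\sum_\nu\varepsilon_{s,\nu}N_{s,\nu}\,e(-R_s\nu x),
\]
where $N_{s,\nu}=\#\{l\in\Lambda(K_s):l_{n+1}=\nu\}$. This count is non-zero for $O(K_s)$ values of $\nu$ if $n+1\in S$, and for one value otherwise. By Cauchy-Schwarz and \eqref{bad},
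\[
K_s^{-|G|/2}\Big(\sum_\nu N_{s,\nu}^2\Big)^{1/2}\gtrsim K_s^{k-|S\setminus D|/2}\geq K_s^\delta.
\]
The function $\Theta$ is entire and not identically zero, so $|\Theta|\gtrsim1$ on some interval $J\subset(1,2)$. Choose the $\varepsilon_{s,\nu}$ independently at random. Khinchine's inequality gives $\mathbb E|T_m(\vec f)(x)|^p\gtrsim R_sM^{\delta p}$ for $x\in R_s^{-1}J$. These $L$ intervals are disjoint, so some choice of signs has $\|T_m(\vec f)\|_p\gtrsim L^{1/p}M^\delta$. Comparing with \eqref{norms},
\[
\|T_m\|_{\vec p}\gtrsim\prod_{j\in D}L^{2/p_j-1}.
\]
This tends to infinity with $L$, because $p_j<2$ on $D$. Proposition \ref{bump} is proved. \qed

\section{Boundedness Inside $\mathcal P(\Gamma)$}

We prove Theorem \ref{T2}(a) with the usual tools of time-frequency analysis: the discretization and Bessel inequalities of \cite{LT,MTT}, and products of trees as in \cite{DPT}. Condition \eqref{cond} enters through a greedy choice of coordinates on $\Gamma$, a variant of the induction on dimension in \cite{MTT}.

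\subsection{Discretization}
Identify $\R^n$ with $H=\{\xi\in\R^{n+1}:\sum\xi_j=0\}$, so that $\Gamma\subset H$. For a dyadic interval $I$ with center $x_I$, let $\chi_I(x)=(1+|x-x_I|^2/|I|^2)^{-1}$. A \emph{tile} is a pair $P=(I,l)$ with $l\in\Z$, and $\omega_P=|I|^{-1}[l-1,l+1]$. A \emph{$K$-packet} for $P$ is a function $\varphi$ with spectrum in $\omega_P$ and $|\varphi|\leq|I|^{-1}\chi_I^K$. Let $\|f\|_{P,K}$ be the supremum of $|\langle f,\varphi\rangle|$ over $K$-packets, and write $\|f\|_P=\|f\|_{P,3}$. Multiplication by the polynomial $1/\chi_J$ does not enlarge spectra, so
\begin{equation}\label{loc}
\|f\|_{P,K+1}\lesssim\|f\chi_J\|_{P,K}\qquad\text{if }I\subset J.
\end{equation}
Set $C_0=11(n+1)^2$ and
\[
\mathcal L=\Big\{l\in\Z^{n+1}:\Big|\sum l_j\Big|\leq n+1,\ C_0\leq\dist(l,\Gamma)\leq10C_0\Big\}.
\]
For $m\in\M_\Gamma$, Schwartz $f_1,\dots,f_n$, and bounded compactly supported $f_{n+1}$, we claim that for every $K$
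\begin{equation}\label{model}
\Big|\int T_m(\vec f)f_{n+1}\Big|\lesssim_{m,K}\sum_I\sum_{l\in\mathcal L}|I|\prod_{j=1}^{n+1}\|f_j\|_{(I,l_j),K}.
\end{equation}
Split $m$ smoothly into pieces supported where $2C_0\leq\ell\dist(\xi,\Gamma)\leq8C_0$, for $\ell\in2^\Z$. Extend each piece to be constant in the direction normal to $H$. Multiply it by $\prod_j\eta(\ell\xi_j-l_j)$, where $\eta\in C_c^\infty((-\frac23,\frac23))$ has integer translates summing to $1$. Only $l\in\mathcal L$ contribute on $H$.

A Fourier series writes each resulting bump as a sum over $\nu\in\Z^{n+1}$ of tensor products $\prod_je(\nu_j\ell\xi_j/2)\tilde\eta(\ell\xi_j-l_j)$, with a fixed $\tilde\eta\in C_c^\infty((-1,1))$ and uniformly rapidly decreasing coefficients. Each tensor product contributes $\int\prod_jg_j$, where $g_j$ is the $j$-th factor applied to $f_j$ as a multiplier. On a dyadic $I$ of length $\ell$ we have $|g_j|\lesssim(1+|\nu_j|)^{2K}\|f_j\|_{(I,l_j),K}$. This proves \eqref{model}.

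\subsection{Two Bessel Inequalities}
A \emph{top} is a pair $T=(J_T,\xi_T)$ of a dyadic interval and a real number. Given a constant $A\geq10$, a tile $(I,l)$ is \emph{lacunary} for $T$ if $I\subset J_T$ and $10\leq|l-|I|\xi_T|\leq A$.

\begin{lemma}\label{bessel}
Let $1<q\leq2$, $r=q'$, and $\lambda>0$. Let $J$ be a dyadic interval, and let $\mathbf P$ be a finite set of tiles $P=(I,l)$ with $I\subset J$ and $\inf_I\HL(|f|^q)\leq1$.
\begin{enumerate}
\item[(i)] If the rectangles $I\times3\omega_P$ are disjoint and $\|f\|_P>\lambda$ on $\mathbf P$, then $\sum_{\mathbf P}|I|\lesssim\lambda^{-r}|J|$.
\item[(ii)] If each tile is lacunary for some top in a finite family $\mathcal T$, and $\|f\|_P\leq\lambda$ on $\mathbf P$, then
\[
\sum_{\mathbf P}|I|\,\|f\|_P^2\lesssim_A\lambda^{2-r}|J|+\lambda^2\sum_{\mathcal T}|J_T|.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mu\leq\lambda$ be a small constant multiple of $\lambda$. Write $f=g+b$ with $b=f1_{|f|>\mu^{1-r}}$. Then $|b|\leq\mu|f|^q$ and $|g|^2\leq\mu^{2-r}|f|^q$. Hence, if $\mathbf P\neq\emptyset$,
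\[
\inf_I\HL b\leq\lambda,\qquad\|b\|_P\leq\lambda/2,\qquad\|g\chi_J\|_2^2\lesssim\lambda^{2-r}|J|.
\]
Put $a_P=\min\{\|g\|_P,2\lambda\}$ and $\mathcal E=\sum|I|a_P^2$. By \eqref{loc} there are $2$-packets with $\langle g\chi_J,\varphi_P\rangle\gtrsim a_P$. Pairing $g\chi_J$ with $\sum|I|a_P\varphi_P$ and using Cauchy-Schwarz gives
\begin{equation}\label{TT}
\mathcal E^2\lesssim\lambda^{2-r}|J|\sum_P\sum_{P'\in\mathbf P(P)}a_Pa_{P'}\int_{I'}\chi_I^2,
\end{equation}
where $\mathbf P(P)$ consists of the $P'=(I',l')\in\mathbf P$ with $|I'|\leq|I|$ and $\omega_{P'}\cap\omega_P\neq\emptyset$.

In case (i), $a_P\simeq\lambda$. For $P'\in\mathbf P(P)$ we have $3\omega_{P'}\supset\omega_P$, so the intervals $I'$ are disjoint. The double sum is therefore $O(\mathcal E)$, and (i) follows. In case (ii), $a_P=\|g\|_P$, and there are three steps.

\emph{Branching tiles.} Call $(I,l)\in\mathbf P$ branching if some $T\in\mathcal T$ has $I\subset J_T$ and $|l-|I|\xi_T|\leq5$. Fix $x$ and let $\Xi=\{\xi_T:x\in J_T\}$. Choose maximal $2^k$-separated subsets $\Xi_k\subset\Xi$, $k\in\Z$, with $\Xi_{k+1}\subset\Xi_k$. Suppose $(I,l)$ is branching, $x\in I$, and $|I|=2^{-k}$. The tile is also lacunary for some top, so two distinct points of $\Xi_k$ lie within $(A+1)2^k$ of $2^kl$. Fix an integer $k_0$ with $2^{k_0}>2A+2$; then one of these points is not in $\Xi_{k+k_0}$. A point lies in $\Xi_k\setminus\Xi_{k+k_0}$ for at most $k_0$ values of $k$, and for each it serves $O(A)$ values of $l$. So $O_A(\#\Xi)$ branching tiles have $x\in I$. Integrating in $x$, they contribute $O(\lambda^2\sum|J_T|)$ to (ii), and we discard them.

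\emph{The function $g$.} By Schur's test, the pairs with $|I'|>|I|/(A+2)$ contribute $O(\mathcal E)$ to the double sum in \eqref{TT}. Fix $P$, lacunary for $T$, and consider the other $P'\in\mathbf P(P)$. They satisfy $|l'-|I'|\xi_T|\leq2$ and are not branching, so $I'\cap J_T=\emptyset$. Their intervals also have bounded overlap. Indeed, suppose two of them had $I''\subset I'$ and $|I''|\leq|I'|/(A+2)$, with $P'$ lacunary for $T'$. Then $|\xi_{T'}-\xi_T|\leq(A+2)/|I'|$, so $|l''-|I''|\xi_{T'}|\leq3$ and $P''$ would be branching. These pairs therefore contribute
\[
\lesssim\lambda^2\sum_T\sum_{I\subset J_T}\int_{\R\setminus J_T}\chi_I^2\lesssim\lambda^2\sum_T|J_T|.
\]
Now \eqref{TT} gives $\mathcal E\lesssim\lambda^{2-r}|J|+\lambda^2\sum|J_T|$.

\emph{The function $b$.} It remains to show $\sum|I|\|b\|_P^2\lesssim\lambda^2|J_T|$ for the tiles lacunary for one top $T$. Assume there is such a tile. Then $b'=b\chi_{J_T}$ has $\|b'\|_1\lesssim\lambda|J_T|$. Choose $2$-packets with $\|b\|_P\lesssim|\langle b',\varphi_P\rangle|$, and multiply $b'$ and the packets by $e(-\xi_Tx)$. Now $\varphi_P$ has spectrum in $\{|\xi|\simeq|I|^{-1}\}$, and so $|\varphi_P'|\lesssim|I|^{-2}\chi_I^2$.

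Take the dyadic Calder\'on-Zygmund decomposition $b'=h+\sum_Qb_Q$ at height $10\lambda$. Only comparable scales have overlapping spectra, so
\[
\sum|I||\langle h,\varphi_P\rangle|^2\lesssim\|h\|_2^2\lesssim\lambda^2|J_T|.
\]
No $I$ is contained in any $3Q$, since $\inf_I\HL b'\leq\lambda$. Using $\int b_Q=0$ when $\ell\geq|Q|$, and the decay of $\chi_I$ when $\ell<|Q|$, we get
\[
\sum_{|I|=\ell}|I||\langle b_Q,\varphi_P\rangle|\lesssim\lambda|Q|\min\{|Q|/\ell,\ \ell/|Q|\}.
\]
Hence $\sum|I||\langle b'-h,\varphi_P\rangle|\lesssim\lambda\sum|Q|\lesssim\lambda|J_T|$. Each $|\langle b'-h,\varphi_P\rangle|$ is $O(\lambda)$, and the bound follows.
\end{proof}

\subsection{The Local Estimate}

\begin{prop}\label{local}
Let $1<q_j\leq2$ and $r_j=q_j'$ for $j\leq n+1$, with $\dim\Gamma_S<\sum_{j\in S}1/r_j$ for all non-empty $S$. Let $I_0$ be dyadic, and let $\mathbf Q$ be a finite set of pairs $(I,l)$ with $I\subset I_0$, $l\in\mathcal L$, and $\inf_I\HL(|f_j|^{q_j})\leq1$ for all $j$. Then
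\[
\sum_{\mathbf Q}|I|\prod_{j=1}^{n+1}\|f_j\|_{(I,l_j)}\lesssim|I_0|.
\]
\end{prop}

\begin{proof}
Discard the vanishing terms. All the seminorms are at most a constant $C$. Define the level $u_j\in\{0,1,\dots\}$ of $(I,l_j)$ by $C2^{-(u_j+1)/r_j}<\|f_j\|_{(I,l_j)}\leq C2^{-u_j/r_j}$.

Fix $j$ and $u$. Go through the tiles $P=(I,l_j)$ of level $u$ in order of decreasing $|I|$, and select $P$ if $I\times3\omega_P$ misses the rectangles already selected. The selected tiles give a family $\mathcal T_{j,u}$ of tops $(I,l_j/|I|)$. Every tile of level $u$ has a $T\in\mathcal T_{j,u}$ with
\begin{equation}\label{top}
I\subset J_T,\qquad|l_j-|I|\xi_T|\leq6.
\end{equation}
Lemma \ref{bessel}(i) gives $\sum_{J_T\subset J}|J_T|\lesssim2^u|J|$ for every dyadic $J$. By the John-Nirenberg inequality,
\begin{equation}\label{JN}
\Big\|\sum_{T\in\mathcal T_{j,u}}1_{J_T}\Big\|_t\lesssim_t2^u|I_0|^{1/t}\qquad(1\leq t<\infty).
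\end{equation}

Let $\mathfrak d=\dim\Gamma$. For each $(I,l)\in\mathbf Q$ we choose coordinates on $\Gamma$ as follows. Start with $V_1=\Gamma$. Given $V_i$, let $S_i$ be the set of $j$ for which $\xi_j$ does not vanish identically on $V_i$. If $i\leq\mathfrak d$, pick $b_i\in S_i$ of least level, call that level $v_i$, and set $V_{i+1}=V_i\cap\{\xi_{b_i}=0\}$. Then $v_1\leq\dots\leq v_{\mathfrak d}$, $S_{\mathfrak d+1}=\emptyset$, and the $\xi_{b_i}$ are coordinates on $\Gamma$.

Let $\mathbf Q'$ be the part of $\mathbf Q$ with given $(b_i)$ and $(v_i)$. On it $\|f_j\|_{(I,l_j)}\leq\lambda_j$, where $\lambda_j=C2^{-v_i/r_j}$ for $j\in S_i\setminus S_{i+1}$ and $\lambda_j=C$ for $j\notin S_1$. Assign to each element of $\mathbf Q'$ tops $T_i\in\mathcal T_{b_i,v_i}$ as in \eqref{top}, and let $\gamma\in\Gamma$ satisfy $\gamma_{b_i}=\xi_{T_i}$ for all $i$. Put $z=l-|I|\gamma$. Since $\dist(z,\Gamma)+\sum_i|z_{b_i}|$ is a norm, $|z|\leq A$ for a constant $A$. Since $|z|\geq C_0$ and $|\sum z_j|\leq n+1$, there are two indices $a\neq a'$ with $|z_a|,|z_{a'}|\geq10$. Splitting $\mathbf Q'$ further, we may fix $a$ and $a'$. We claim that
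\begin{equation}\label{energy}
\sum_{\mathbf Q'}|I|\,\|f_a\|_{(I,l_a)}^2\lesssim\lambda_a^2\,2^{v_1+\dots+v_{\mathfrak d}}|I_0|,
\end{equation}
and likewise for $a'$. Write $\mathcal N_i=\sum_{T\in\mathcal T_{b_i,v_i}}1_{J_T}$.

If $a\notin S_1$, fix all the $T_i$ and put $J=I_0\cap\bigcap_iJ_{T_i}$. Each $I$ occurs with $O(1)$ vectors $l$, and the tiles $(I,l_a)$ are lacunary for $(J,0)$. Lemma \ref{bessel}(ii) bounds their contribution by $O(|J|)$. The sum over the tops is $O(\int_{I_0}\prod_i\mathcal N_i)$.

If $a\in S_i\setminus S_{i+1}$, fix the $T_h$ with $h\neq i$ and put $J=I_0\cap\bigcap_{h\neq i}J_{T_h}$. As $T_i$ varies, $\gamma$ moves on a line with direction $\zeta\in V_i\setminus V_{i+1}$. We have $\zeta_a\neq0$, because $\xi_a$ vanishes on $V_{i+1}$ but not on $V_i$. So $(I,l_a)$ determines $l$ up to $O(1)$ choices. The tiles $(I,l_a)$ are lacunary for the tops $(J\cap J_{T_i},\gamma_a)$, and Lemma \ref{bessel}(ii) bounds their contribution by $O(\lambda_a^2\int_J(2^{v_i}+\mathcal N_i))$. The sum over the other tops is $O(\lambda_a^2\int_{I_0}(2^{v_i}+\mathcal N_i)\prod_{h\neq i}\mathcal N_h)$.

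In both cases \eqref{energy} follows from \eqref{JN} and H\"older's inequality. By Cauchy-Schwarz in the factors $a$ and $a'$, the contribution of $\mathbf Q'$ is at most a constant times $|I_0|$ times
\[
2^{v_1+\dots+v_{\mathfrak d}}\prod_j\lambda_j\simeq\prod_{i=1}^{\mathfrak d}2^{-(v_i-v_{i-1})\delta_i},\qquad v_0=0,\quad\delta_i=\sum_{j\in S_i}\frac1{r_j}-\dim V_i.
\]
Since $V_i\subset\Gamma_{S_i}$, every $\delta_i$ is positive. The sum over $0\leq v_1\leq\dots\leq v_{\mathfrak d}$ therefore converges.
\end{proof}

\subsection{Proof of Theorem \ref{T2}(a)}
Let $\vec p\in\mathcal P(\Gamma)$. Taking $|S|=1$ in \eqref{cond} shows that all $w_j>0$, so $p<\infty$. Choose $1/r_j$ slightly less than $w_j$, except that $r_{n+1}=2$ if $p\leq1$. Then Proposition \ref{local} applies, $q_j<p_j$ for $j\leq n$, and $q_{n+1}<p'$ if $p>1$. Assume that no $f_j$ is zero, and set $G_j=\HL(|f_j|^{q_j})^{1/q_j}$. It suffices to estimate finite partial sums of \eqref{model}, with $K=n+3$.

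Suppose $p>1$. Sort the intervals by the integers $k_1,\dots,k_{n+1}$ with $2^{k_j-1}<\inf_IG_j\leq2^{k_j}$. The maximal intervals in a class are disjoint and lie in $\Omega_k=\bigcap_j\{G_j>2^{k_j-1}\}$. Applying Proposition \ref{local} to each of them bounds the sum by a multiple of
\[
\sum_k2^{\sum k_j}|\Omega_k|\lesssim\int\prod_{j\leq n+1}G_j\lesssim\|f_{n+1}\|_{p'}\prod_{j\leq n}\|f_j\|_{p_j}.
\]

Suppose $p\leq1$. Put $G=G_1\cdots G_n$ and take $|f_{n+1}|\leq G^{p-1}$. Sort by $k_1,\dots,k_n$ only, write $\sigma_k=2^{k_1+\dots+k_n}$, and let $I_0$ be maximal in its class. The weak $(1,1)$ inequality gives $\inf_{I_0}\HL h\lesssim\sup_{J\supset I_0}|J|^{-1}\int_J|h|$, the supremum being over all intervals. Hence $\HL h\gtrsim\chi_{I_0}\inf_{I_0}\HL h$ on $\R$. It follows that $G\gtrsim\sigma_k\chi_{I_0}^n$ and $|f_{n+1}|\chi_{I_0}^n\lesssim\sigma_k^{p-1}$.

By \eqref{loc} we may apply Proposition \ref{local} with $f_{n+1}\chi_{I_0}^n$ as the last function. The intervals of the class inside $I_0$ then contribute $O(\sigma_k^p|I_0|)$. Taking the supremum over $f_{n+1}$ yields
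\[
\int|T_m(\vec f)|\,G^{p-1}\lesssim\sum_k\sigma_k^p|\Omega_k|\lesssim\int G^p.
\]
By H\"older's inequality, $\|T_m(\vec f)\|_p\lesssim\|G\|_p\lesssim\prod_j\|f_j\|_{p_j}$. \qed

\section{Unboundedness for Functions of Several Variables}

We prove Theorem \ref{T3}. Lemma \ref{glue} holds on $(\R^d)^n$ with the same proof, so we need only a countable bounded family whose operator norms are unbounded for each $\vec p$. Let $\mathfrak d=\dim\Gamma$, $\pi_j\xi=\xi_j$, and $d_j=\dim\pi_j\Gamma$ for $j\leq n+1$.

\subsection{PART 1: Some $d_j<d$}
Here $\sum_jd_j\leq2\mathfrak d-1$, and one scale suffices. Fix $a\in\Z^{nd}$ with $\dist(a,\Gamma)\geq10nd$. For integers $K\geq2$ let
\[
\Lambda=a+\{l\in\Z^{nd}:\dist(l,\Gamma)\leq nd,\ |l|\leq K\}.
\]
Then $\#\Lambda\gtrsim K^{\mathfrak d}$ and $\#\pi_j\Lambda\lesssim K^{d_j}$. By the Salem-Zygmund inequality \cite[Ch.~6]{Kah}, there are signs $\rho_{j,\nu}$ for which $P_j(x)=\sum_{\nu\in\pi_j\Lambda}\rho_{j,\nu}e(\nu\cdot x)$ satisfies $\|P_j\|_\infty\lesssim(K^{d_j}\log K)^{1/2}$. Let $\eta,\phi$ be the $d$-fold tensor powers of the functions in \S4, and take
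\[
m(\xi)=\sum_{l\in\Lambda}\varepsilon_{l_{n+1}}\prod_{j=1}^n\rho_{j,l_j}\eta(\xi_j-l_j),\qquad f_j=\phi P_j.
\]
These symbols are bounded in $\M_\Gamma$, and $T_m(\vec f)=\phi^n\sum_{l\in\Lambda}\varepsilon_{l_{n+1}}e(-l_{n+1}\cdot x)$. By Khinchine's inequality and Cauchy-Schwarz, some choice of signs has $\|T_m(\vec f)\|_p\gtrsim K^{\mathfrak d-d_{n+1}/2}$. Hence $\|T_m\|_{\vec p}\gtrsim K^{1/2}(\log K)^{-n/2}$.

\subsection{PART 2: All $d_j=d$}
A generic linear map $\gamma:\R^d\to\Gamma$ has all $\gamma_j=\pi_j\gamma$ invertible. Fix one, and write $\xi=\gamma t+u+v$ with $t\in\R^d$, $u\in\Gamma\ominus\gamma(\R^d)$, and $v\in\Gamma^\perp$. The dimension of the $u$-space exceeds that of the $v$-space by $\sigma=2\mathfrak d-(n+1)d\geq0$.

The matrices $\gamma_j$ need not be symmetric, so we use discrete chirps like those of \cite{Kes}. Take $\eta\in C_c^\infty((-\frac12,\frac12)^d)$ with $0\leq\eta\leq1$ and $\eta=1$ on a set of measure at least $1-\frac1{2(n+1)}$. Let $X=C2^L$ with $C$ large, and for $j\leq n+1$ define
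\[
\hat f_j(\zeta)=\sum_{\nu\in\Z^d,\ |\nu|\leq X}\eta(\gamma_j^{-1}\zeta-\nu)\,e(-\nu\cdot\zeta).
\]
Each $f_j$ is a sum of modulated translates of one Schwartz function, centered at the points $\nu$. So $\|f_j\|_q\lesssim X^{d/q}$ for $1\leq q\leq\infty$.

Set $F(\xi)=\prod_{j\leq n+1}\hat f_j(\xi_j)$. Near any point at most one term $\nu_j$ of each factor is non-zero, and $|\nu_j-t|\lesssim1+|u|+|v|$. The phase of $F$ there is $-\sum_{j\leq n}(\nu_j-\nu_{n+1})\cdot\xi_j$. Hence $|\partial^\beta F|\lesssim(1+|u|+|v|)^{|\beta|}$. With $\psi$ as in \S3.1, the symbols
\[
m_L=\kappa\overline F,\qquad\kappa(u,v)=\sum_{s=1}^L2^{-s\sigma}\Phi(2^{-s}|u|)\psi(2^s|v|)
\]
are therefore bounded in $\M_\Gamma$, and $\iint\kappa\,du\,dv\simeq L$.

Fix $(u,v)$ in the support of $\kappa$. Then $\gamma_j^{-1}\xi_j$ is a translate of $t$ by $O(2^L)$, so $|F|=1$ on at least half of each unit cube in $\{|t|\leq X/2\}$. Thus
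\begin{equation}\label{pair}
\int T_{m_L}(\vec f)f_{n+1}=\int\kappa|F|^2d\xi\gtrsim LX^d.
\end{equation}
On the other hand, $T_{m_L}(\vec f)(x)$ is a constant multiple of
\[
\iint\kappa(u,v)\bigg[\int_{\R^d}\prod_{j\leq n}|\hat f_j(\xi_j)|^2\,\overline{\hat f_{n+1}(\xi_{n+1})}\,e(-x\cdot\xi_{n+1})\,dt\bigg]du\,dv.
\]
The functions $|\hat f_j|^2$ have uniformly bounded derivatives. Integrating by parts, the term $\nu$ of $\hat f_{n+1}$ contributes $O((1+|x-\nu|)^{-d-1})$ to the bracket. So $\|T_{m_L}(\vec f)\|_\infty\lesssim L$.

Now \eqref{pair} gives $\|T_{m_L}(\vec f)\|_p\gtrsim LX^{d/p}$. For $p\geq1$ this is H\"older's inequality, and for $p<1$ it follows from $\int|T_{m_L}(\vec f)|^p\gtrsim L^{p-1}\int|T_{m_L}(\vec f)|$. We conclude that $\|T_{m_L}\|_{\vec p}\gtrsim L$. \qed

\end{document}
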